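\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}{Construction}
\newtheorem*{definition*}{Definition}
\DeclareMathOperator{\psr}{psr}

\title{Sharp Bounds for Saturated Partial Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how early an attempt to draw a planar graph without crossings can get stuck. A plane subgraph $H$ of a planar graph $G$ is \textit{plane-saturated} if its drawing cannot be extended by an edge to a crossing-free drawing of a subgraph of $G$. The \textit{plane-saturation ratio} $\psr(G)$ is the least value of $e(H)/e(G)$ over all such $H$. We show that if at most $k_1$ vertices of degree $1$ and at most $k_2$ vertices of degree $2$ share a neighborhood, then $\psr(G)>1/(9+k_1+6k_2)$. This bound is best possible for all $k_1,k_2\ge0$ and confirms a conjecture of Clifton and Salia. In particular, the infimum of $\psr(G)$ is $1/9$ both for planar graphs of minimum degree at least $3$ and for maximal planar graphs. We also prove that the infimum is $1/7$ for minimum degree at least $4$, and we extend the first result to every surface. The lower bounds all come from one decomposition of Tutte--Berge type, valid in arbitrary graphs.
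\end{abstract}

\section{Introduction}

Saturation problems ask how small a structure can be if nothing can be added to it without breaking a given rule. For graphs with a forbidden subgraph, the subject goes back to Zykov~\cite{Zykov} in 1949 and to Erd\H{o}s, Hajnal, and Moon~\cite{EHM} in 1964; see the survey~\cite{FFS}. In 2015, Kyn\v{c}l, Pach, Radoi\v{c}i\'c, and T\'oth~\cite{KPRT} considered saturation for simple topological graphs. In 2024, Clifton and Salia~\cite{CS} introduced the following version for partial drawings of a fixed planar graph $G$ with at least one edge. Subgraphs are understood up to isomorphism.

\begin{definition*}
A plane graph $H$ that is a subgraph of $G$ is \emph{plane-saturated} if no edge, with old or new endpoints, can be added to the drawing so that the result has no crossing and is still a subgraph of $G$. The \emph{plane-saturation ratio} $\psr(G)$ is the minimum of $e(H)/e(G)$ over the plane-saturated subgraphs $H$ of $G$.
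\end{definition*}

Large sets of twins of degree $1$ or $2$ can push this ratio arbitrarily close to $0$. One therefore considers the class $\mathcal G_{k_1,k_2}$ of planar graphs in which, for $i=1,2$, no more than $k_i$ vertices of degree $i$ share a neighborhood. For $k_i=0$ this means that there is no vertex of degree $i$. The main theorem of~\cite{CS} reads as follows.

\begin{theorem}[Clifton and Salia {\cite[Theorem 1.5]{CS}}]\label{thm:CS}
For all integers $k_1,k_2\ge0$,
\[
\inf_{G\in\mathcal G_{k_1,k_2}}\psr(G)\le\frac1{9+k_1+6k_2}.
\]
If $k_1\ge1$ and $(k_1,k_2)\notin\{(1,0),(2,0)\}$, then $\psr(G)>1/(9+k_1+6k_2)$ for all $G\in\mathcal G_{k_1,k_2}$.
\end{theorem}

Clifton and Salia conjectured that the lower bound holds for all pairs $(k_1,k_2)$, and they singled out the case of minimum degree at least $3$ \cite[Conjectures 4.1 and 4.2]{CS}. There the conjectured constant is $1/9$, while their estimates give $1/12$.

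Later work concerns maximal planar graphs. Clifton and Simon~\cite{CSim} studied how large the ratio can be, as well as a labeled variant. Bar\'at, Bl\'azsik, Keszegh, and Zheng~\cite{BBKZ} constructed infinitely many maximal planar graphs $G$ having a plane-saturated subgraph with $(v(G)+82)/3$ edges. They thereby placed the least ratio for large maximal planar graphs in the interval $(1/16,1/9+o(1)]$.

Our first result proves the conjecture in full.

\begin{theorem}\label{thm:main}
For all integers $k_1,k_2\ge0$, every $G\in\mathcal G_{k_1,k_2}$ satisfies
\[
\psr(G)>\frac1{9+k_1+6k_2}.
\]
Moreover, if a planar graph $G$ has minimum degree at least $3$, then each of its plane-saturated subgraphs has at least $v(G)/3$ edges.
\end{theorem}

By Theorem~\ref{thm:CS}, the constant is optimal for every pair $(k_1,k_2)$. By the construction in~\cite{BBKZ}, the bound $v(G)/3$ is optimal up to an additive constant, and we obtain the following.

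\begin{corollary}
The infimum of $\psr(G)$ equals $1/9$ over planar graphs of minimum degree at least $3$, and also over maximal planar graphs.
\end{corollary}

The construction of Clifton and Salia relies on vertices of degree $3$. We also determine the optimal constant when these are excluded.

\begin{theorem}\label{thm:four}
Every planar graph $G$ of minimum degree at least $4$ satisfies
\[
\psr(G)>\frac17.
\]
For each $\varepsilon>0$, some planar graph $G$ of minimum degree $4$ has $\psr(G)<\frac17+\varepsilon$.
\end{theorem}

Finally, we treat other surfaces, a direction proposed in~\cite{CS}. Let $\Sigma$ be a closed connected surface. Define $\Sigma$-saturated subgraphs, the ratio $\psr_\Sigma$, and the class $\mathcal G^\Sigma_{k_1,k_2}$ by replacing the plane with $\Sigma$ above. Drawings need not be cellular.

\begin{theorem}\label{thm:surface}
Let $\Sigma$ have Euler genus $g$ and let $k_1,k_2\ge0$. If $H$ is a $\Sigma$-saturated subgraph of $G\in\mathcal G^\Sigma_{k_1,k_2}$, then
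\[
e(G)\le(9+k_1+6k_2)\,e(H)+(9+6k_2)\max\{g-2,0\}.
\]
The coefficient of $e(H)$ is best possible on every surface. In particular, on the projective plane, the torus, and the Klein bottle, the infimum of $\psr_\Sigma$ over $\mathcal G^\Sigma_{k_1,k_2}$ is $1/(9+k_1+6k_2)$.
\end{theorem}

We take several ideas from~\cite{CS}: the reduction to the case of two isolated vertices in one face, the re-embedding of a leaf of a tree component, and the planar counts of low-degree vertices and star centers. The proof in~\cite{CS} fixes one copy of $H$ in $G$, and in the missing cases it loses on the components of $H$ that are single edges. We instead consider all placements of these edges at once, by means of the Gallai--Edmonds theorem. The final count then resembles the theorem of Nishizeki and Baybars~\cite{NB} that a planar graph with $n$ vertices and minimum degree at least $3$ has a matching of size at least $n/3$.

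All graphs are finite and simple. We write $v(G)$, $e(G)$, and $\nu(G)$ for the number of vertices, the number of edges, and the matching number of $G$. For a vertex set $Y$, we write $N(Y)$ for the set of vertices outside $Y$ with a neighbor in $Y$. Components are often identified with their vertex sets, and for a set $Q$ of odd size we put $r(Q)=(|Q|-1)/2$.

A saturated subgraph $H$ of $G$ has at least one edge. It stays saturated when isolated vertices are added, so we always assume $v(H)=v(G)$. As in~\cite{CS}, the \textit{skeleton} of $H$ is the abstract graph left after deleting its isolated vertices, and an \textit{embedding} of $H$ in $G$ is a bijection $V(H)\to V(G)$ taking edges to edges.

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. After preparation in Subsection~\ref{sub:prelim}, we obtain the decomposition in Subsection~\ref{sub:decomp} and count edges in Subsection~\ref{sub:count}. Theorems~\ref{thm:four} and~\ref{thm:surface} are proved in Sections~\ref{sec:four} and~\ref{sec:surface}, and Section~\ref{sec:conc} lists what remains open.

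\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Preliminaries}\label{sub:prelim}

Call a subgraph $F$ of $G$ \textit{blocking} if it has no isolated vertices and the disjoint union $F\cup K_2$ is not a subgraph of $G$. The next lemma is essentially \cite[Lemma 2.2 and Corollary 2.3]{CS}. It is the only place where our lower bounds use the drawing of $H$.

\begin{lemma}\label{lem:reduce}
If $H$ is a plane-saturated subgraph of $G$, then $v(G)\le2e(H)+1$ or the skeleton of $H$ is blocking.
\end{lemma}

\begin{proof}
Let the skeleton $F$ have $c$ components, so that $c\le e(F)=e(H)$. Its drawing has $e(F)-v(F)+c+1$ faces. If each face contains at most one isolated vertex of $H$, then $v(G)\le e(F)+c+1\le2e(H)+1$. Otherwise, two isolated vertices can be joined without a crossing. The resulting graph has $v(G)$ vertices and consists of $F\cup K_2$ and isolated vertices. It is not a subgraph of $G$, so neither is $F\cup K_2$.
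\end{proof}

We use the Gallai--Edmonds theorem in the following form; see \cite[Theorem 3.2.1]{LP}.

\begin{theorem}[Gallai, Edmonds]\label{thm:GE}
Let $\Gamma$ be a graph and let $D_0$ be the set of vertices missed by at least one maximum matching. Put $A=N(D_0)$ and $C=V(\Gamma)\setminus(D_0\cup A)$. Then:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} for every component $Q$ of $\Gamma[D_0]$ and every $w\in Q$, the graph $\Gamma[Q]-w$ has a perfect matching;
\item\label{G2} $\Gamma[C]$ has a perfect matching;
\item\label{G3} every nonempty $A'\subseteq A$ has neighbors in at least $|A'|+1$ components of $\Gamma[D_0]$;
\item\label{G4} $\nu(\Gamma)=|A|+|C|/2+\sum_Q r(Q)$, where $Q$ runs over the components of $\Gamma[D_0]$.
\end{enumerate}
\end{theorem}

Our re-embeddings will need two vertices of $D_0$ to be missed by the same matching. The next lemma locates the obstructions to this.

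\begin{lemma}\label{lem:clusters}
In the setting of Theorem~\ref{thm:GE}, there are pairwise disjoint subsets of $A\cup D_0$, called \emph{clusters}, that cover $D_0$ and have the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} For each cluster $K$, the set $K\cap D_0$ is the union of $|K\cap A|+1$ components of $\Gamma[D_0]$.
\item\label{C2} No vertex of a cluster $K$ has a neighbor in $D_0\setminus K$.
\item\label{C3} If $K$ is a cluster with $|K|>1$, then every vertex of $K$ has a neighbor in $K$.
\item\label{C4} If $w,w'\in D_0$ lie in different clusters, then some maximum matching misses both.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A'\subseteq A$, let $\mathcal N(A')$ be the set of components of $\Gamma[D_0]$ containing a neighbor of $A'$. Call $A'$ \textit{tight} if $|\mathcal N(A')|=|A'|+1$. Suppose that $A_1,A_2$ are tight and $\mathcal N(A_1)\cap\mathcal N(A_2)\ne\emptyset$. Then
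\[
|\mathcal N(A_1)\cap\mathcal N(A_2)|\ge|A_1\cap A_2|+1.
\]
This is clear if $A_1\cap A_2$ is empty, and follows from \ref{G3} otherwise. Hence $|\mathcal N(A_1\cup A_2)|\le|A_1\cup A_2|+1$, so $A_1\cup A_2$ is tight by \ref{G3}. Distinct maximal tight sets therefore have disjoint sets $\mathcal N(\cdot)$, and so they are themselves disjoint.

Each maximal tight set $A'$, together with the components in $\mathcal N(A')$, forms a cluster. Each remaining component of $\Gamma[D_0]$ is a cluster by itself. Properties \ref{C1}--\ref{C3} are immediate.

Let $w,w'\in D_0$ lie in different clusters, and let $Q,Q'$ be their components. Every tight set lies in a maximal one, so no tight set has neighbors in both $Q$ and $Q'$. With \ref{G3}, this gives $|\mathcal N(A')\setminus\{Q,Q'\}|\ge|A'|$ for all $A'\subseteq A$. By Hall's theorem, the vertices of $A$ can be matched into distinct components other than $Q$ and $Q'$. Add a perfect matching of $\Gamma[C]$. In each component of $\Gamma[D_0]$, use \ref{G1} to match all vertices but one. We take the exceptional vertex to be $w$ in $Q$, to be $w'$ in $Q'$, and to be the vertex matched to $A$ in each component that has one. The resulting matching misses $w$ and $w'$, and it is maximum by \ref{G4}.
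\end{proof}

\subsection{Decomposing a graph with a blocking subgraph}\label{sub:decomp}

The following lemma does not require planarity.

\begin{lemma}\label{lem:decomp}
Let $F$ be a blocking subgraph of a graph $G$. Then $V(G)$ can be partitioned into four possibly empty sets $S,D,R,W$ such that:
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} every component of $G[D]$ has odd order, and $N(D)\subseteq S$;
\item\label{D2} $|S|+|R|/2+\sum_Q r(Q)\le e(F)$, where $Q$ runs over the components of $G[D]$;
\item\label{D3} each $c\in W$ has a set $L_c$ of three neighbors in $S$, and these sets are pairwise disjoint;
\item\label{D4} every vertex of $R$ has a neighbor outside $W\cup\bigcup_{c\in W}L_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a copy of $F$ in $G$. Let $m$ be the number of its components that are single edges, let $X$ be the vertex set of all its other components, and let $\Gamma=G-X$. Since $F$ is blocking, $\nu(\Gamma)=m$. Apply Theorem~\ref{thm:GE} and Lemma~\ref{lem:clusters} to $\Gamma$. Call a vertex of $X$ \textit{active} if it has a neighbor in $D_0$ in the graph $G$.

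We choose disjoint subsets of $X$, called \textit{groups}, by considering each tree component $T$ of $F$ with at least three vertices.
\begin{itemize}
\item If $T$ is not a star, choose two disjoint groups in $T$, each consisting of a leaf and its neighbor. The first and last edges of a longest path provide such groups.
\item If $T$ is a star with two leaves, or a star with at least three leaves and an active center, then $V(T)$ is a group.
\item If $T$ is a star with at least three leaves whose center is not active, call $T$ \textit{reserved}. It contains no group.
\end{itemize}

\begin{claim}\label{cl:group}
If a group $L$ has at least two active vertices, then $N(L)\cap D_0$ lies in a single cluster.
\end{claim}

\begin{proof}
Call two vertices of $X$ \textit{tied} if they are a leaf of a tree component of $F$ and its neighbor in that tree, or the two leaves of a star component with two leaves. Let $u,v$ be tied vertices of a component $T$, where $u$ is a leaf, and suppose that $uw,vw'\in E(G)$ with $w,w'\in D_0$. We first show that $w$ and $w'$ lie in the same cluster.

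If they do not, then by \ref{C4} some matching $M$ of size $m$ in $\Gamma$ misses both. Delete $u$ from $T$ and add the edge $vw'$. For both kinds of tied pairs, the new tree is isomorphic to $T$. Together with $M$ and the other components of $F$ inside $X$, it forms a copy of $F$ that is vertex-disjoint from the edge $uw$. This is impossible, as $F$ is blocking.

Now $L$ has an active vertex $v$ that is tied to all other vertices of $L$. If $|L|\le3$, any active vertex will do, and otherwise we take the center of the star. Some other vertex of $L$ has a neighbor in $D_0$, say in the cluster $K$. By the first part, all neighbors of $v$ in $D_0$ lie in $K$. Since $v$ is active, the first part then gives the same conclusion for every other vertex of $L$.
\end{proof}

We now define the partition.
\begin{itemize}
\item If a group has at most one active vertex, put one of its vertices in $S$, choosing the active vertex if there is one. Put its other vertices in $R$.
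\item If a group has at least two active vertices, put the whole group in $R$, together with the cluster given by Claim~\ref{cl:group}. We say that the group \textit{absorbs} this cluster.
\item Put the centers of the reserved stars in $W$, and put $C$ in $R$.
\item Put all remaining vertices of $X\cup A$ in $S$, and all remaining vertices of $D_0$ in $D$.
\end{itemize}

By \ref{C1}, the set $D$ is a union of components of $\Gamma[D_0]$, and these have odd order by \ref{G1}. Vertices of $C$ and inactive vertices of $X$ have no neighbor in $D_0$. The only other vertices of $R\cup W$ lie in absorbed clusters or in groups that absorb them. By \ref{C2} and Claim~\ref{cl:group}, their neighbors in $D_0$ lie in absorbed clusters, and hence outside $D$. This proves \ref{D1}.

For \ref{D3}, let $L_c$ consist of three leaves of the reserved star with center $c$.

For \ref{D4}, it suffices to give each vertex of $R$ a neighbor outside the reserved stars. A vertex of a group has one in its own tree, and a vertex of $C$ has one in $C$ by \ref{G2}. A vertex of an absorbed cluster $K$ has one in $K$ if $|K|>1$, by \ref{C3}. If $|K|=1$, it has one in a group absorbing $K$.

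It remains to prove \ref{D2}. We regard its left side as a total weight, in which a vertex of $S$, $R$, or $W$ has weight $1$, $1/2$, or $0$ respectively, and a component $Q$ of $G[D]$ has weight $r(Q)$. By \ref{C1}, a cluster $K$ with $a=|K\cap A|$ contributes
\[
a+\frac{(|K|-a)-(a+1)}2=\frac{|K|-1}2
\]
to the right side of \ref{G4}. If it is absorbed, its weight is $|K|/2$. Hence $V(\Gamma)$ has weight $m$, plus an excess of $1/2$ for each absorbed cluster. Charge each excess to one group absorbing that cluster. A group absorbs at most one cluster, so every group $L$ has weight at most $(|L|+1)/2$, charges included. This is at most $|L|-1/2$ when $|L|=2$, and at most $|L|-1$ when $|L|\ge3$.

Each tree component $T$ of $F$ inside $X$ contains two groups of size two, a group of size at least three, or a vertex of $W$. Its weight, charges included, is therefore at most $v(T)-1=e(T)$. Every other component $T$ inside $X$ contains a cycle and has weight $v(T)\le e(T)$. Adding the remaining weight $m$ gives \ref{D2}.
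\end{proof}

When $W$ is empty, \ref{D1} and \ref{D2} form a Tutte--Berge certificate for the inequality $\nu(G)\le e(F)$. This inequality can fail, so the set $W$ is needed.

\begin{example}
Take two copies of $K_{1,3}$, subdivide every edge once, and join the two centers by an edge. In the resulting tree $G$, the disjoint union $F$ of two copies of $K_{1,3}$ is blocking. However, $\nu(G)=7$ and $e(F)=6$.
\end{example}

\subsection{Bounding the number of edges of \texorpdfstring{$G$}{G}}\label{sub:count}

By Euler's formula, a planar graph on $n\ge1$ vertices has at most $3n-3$ edges, and a bipartite planar graph on $n$ vertices has at most $2n$ edges.

Let $H$ be a plane-saturated subgraph of $G\in\mathcal G_{k_1,k_2}$. If $v(G)\le2e(H)+1$, then $e(G)\le6e(H)$ and $v(G)\le3e(H)$, and we are done. By Lemma~\ref{lem:reduce}, we may thus assume that the skeleton $F$ of $H$ is blocking. Let $S,D,R,W$ be given by Lemma~\ref{lem:decomp}.

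Consider the vertices that form one-vertex components of $G[D]$. For $i=0,1,2$, let $J_i$ consist of those having degree $i$ in $G$, and let $J_3$ consist of those having degree at least $3$. By \ref{D1}, all their neighbors lie in $S$. In particular,
\begin{equation}\label{eq:J1}
|J_1|\le k_1|S|.
\end{equation}
The distinct neighborhoods of the vertices of $J_2$ are the edges of a simple graph on $S$. A subdivision of this graph lies in $G$, so it has at most $3|S|$ edges. Hence
\begin{equation}\label{eq:J2}
|J_2|\le3k_2|S|.
\end{equation}
Every vertex of $J_3\cup W$ has at least three neighbors in $S$. The bipartite graph between $J_3\cup W$ and $S$ therefore gives $3|J_3\cup W|\le2(|J_3\cup W|+|S|)$, that is,
\begin{equation}\label{eq:J3}
|J_3|+|W|\le2|S|.
\end{equation}

Let $G'=G-(J_0\cup J_1\cup J_2)$. This graph has at least one vertex, because $G$ has an edge and the deleted set is independent. A component $Q$ of $G[D]$ with more than one vertex satisfies $|Q|=2r(Q)+1\le3r(Q)$. So \eqref{eq:J3} and \ref{D2} yield
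\begin{equation}\label{eq:vertices}
v(G')\le3|S|+|R|+3\sum_Q r(Q)\le3e(H).
\end{equation}
If $G$ has minimum degree at least $3$, then $G'=G$, and \eqref{eq:vertices} is the second assertion of the theorem. In general, $|S|\le e(H)$ by \ref{D2}, so \eqref{eq:J1}, \eqref{eq:J2}, and \eqref{eq:vertices} give
\[
e(G)=e(G')+|J_1|+2|J_2|<9e(H)+(k_1+6k_2)|S|\le(9+k_1+6k_2)\,e(H).
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:four}}\label{sec:four}

\subsection{Construction for the upper bound}

As in \cite[Construction 1]{CS}, we start from a double wheel and force its position by drawing a long cycle and two large stars. We fill each face with a triangle instead of a vertex. In the saturated drawing, each such triangle is split into an edge and an isolated vertex.

\begin{construction}\label{con:four}
Let $m\ge13$. Take a cycle $v_1v_2\dots v_m$, the \emph{rim}, and join two nonadjacent vertices $p_1,p_2$, the \emph{poles}, to all its vertices. This triangulation has $2m$ faces. In each face $xyz$, insert an \emph{inner triangle} $x'y'z'$ and the edges $x'y$, $x'z$, $y'x$, $y'z$, $z'x$, $z'y$. Call the resulting graph $B_m$, and let $G_m$ be the disjoint union of $B_m$ and an icosahedron.
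\end{construction}

In $B_m$, the vertices of the inner triangles have degree $4$, the rim vertices have degree $12$, and the poles have degree $3m$. Thus $G_m$ is planar with minimum degree $4$, and
\[
v(G_m)=7m+14,\qquad e(G_m)=21m+30.
\]
The second part of Theorem~\ref{thm:four} follows from the next claim by letting $m\to\infty$.

\begin{claim}
We have $\psr(G_m)\le\dfrac{3m+56}{21m+30}$.
\end{claim}

\begin{proof}
Draw an icosahedron and choose four of its faces. Place a cycle of length $m$ in the first, two disjoint copies of $K_{1,13}$ in the second, $2m$ disjoint edges in the third, and $2m-26$ isolated vertices in the fourth. This plane graph $H$ has $7m+14$ vertices and $3m+56$ edges.

To embed $H$ in $G_m$, send the icosahedron to the icosahedron, the cycle to the rim, and the star centers to the poles. Send the $26$ leaves to neighbors of the respective poles in $26$ different inner triangles. Every inner triangle still has room for one of the $2m$ disjoint edges.

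Now consider an arbitrary embedding of $H$ in $G_m$. Every subgraph of $B_m$ has a vertex of degree at most $4$. Hence the icosahedron of $H$, being connected and $5$-regular, is mapped onto that of $G_m$. The star centers are mapped to the poles, which are the only vertices of degree at least $13$.

The graph $B_m-\{p_1,p_2\}$ is a cyclic chain of $m$ subgraphs on eight vertices. The $i$th consists of $v_i$, $v_{i+1}$, and two inner triangles, and consecutive subgraphs share a single rim vertex. A cycle in this graph that misses a rim vertex lies in one of these subgraphs, and so has length at most $8$. The $m$-cycle is therefore mapped onto the rim.

All remaining vertices of $H$ are mapped to inner triangles, and no edge of $G_m$ joins two different inner triangles. So each of the $2m$ inner triangles receives exactly one of the $2m$ disjoint edges, and exactly one further vertex, which is a star leaf or an isolated vertex.

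The rim is an induced cycle, the poles are nonadjacent, and no vertex of an inner triangle is adjacent to both poles. It follows that each of the four graphs placed in the faces is mapped to an induced subgraph of $G_m$. The icosahedron is mapped onto a whole component of $G_m$. An edge added to $H$ without a crossing either has an end on the icosahedron or joins two vertices in one of the four faces. No embedding of $H$ takes such a pair to an edge of $G_m$, so $H$ is plane-saturated.
\end{proof}

\subsection{Lower bound proof}

Let $G$ be planar with minimum degree at least $4$, and let $H$ be a plane-saturated subgraph. If $v(G)\le2e(H)+1$, then $e(G)\le6e(H)$. So, as before, we may apply Lemma~\ref{lem:decomp} to the skeleton of $H$.

By \ref{D1}, each component $Y$ of $G-S$ lies in $D$ or in $R\cup W$. Put $b(Y)=r(Y)$ in the first case and $b(Y)=|Y\cap R|/2$ in the second. Also put $s(Y)=\max\{|N(Y)|-2,0\}$. Then
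\begin{equation}\label{eq:budget}
|S|+\sum_Y b(Y)\le e(H)\qquad\text{and}\qquad\sum_Y s(Y)\le2|S|.
\end{equation}
The first inequality is \ref{D2}. For the second, contract each $Y$ with $|N(Y)|\ge3$ to a vertex, and count the edges of the bipartite planar graph between these vertices and $S$.

Call $Y$ \textit{exceptional} if $Y\subseteq D$, $|Y|\in\{3,5\}$, and $|N(Y)|\le2$. Otherwise call it \textit{ordinary}.

\begin{claim}\label{cl:ordinary}
Every ordinary component $Y$ satisfies $3|Y|\le7b(Y)+2s(Y)$.
\end{claim}

\begin{proof}
Suppose first that $Y\subseteq D$ and $|Y|=2r+1$. We need $3-r\le2s(Y)$, which is trivial for $r\ge3$. For $r\in\{1,2\}$, we have $s(Y)\ge1$ since $Y$ is ordinary. For $r=0$, the minimum degree gives $s(Y)\ge2$.

Now suppose that $Y\subseteq R\cup W$, and let $q=|Y\cap W|$ and $\rho=|Y\cap R|$. We need
\[
3q\le2s(Y)+\rho/2.
\]
This is trivial for $q=0$. By \ref{D3}, we have $|N(Y)|\ge3q$, so $2s(Y)\ge6q-4$. This suffices if $q\ge2$, and also if $q=1$ and $\rho\ge2$.

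In the two remaining cases it is enough to show that $|N(Y)|\ge4$. If $q=1$ and $\rho=0$, this follows from the minimum degree. If $Y=\{c,z\}$ with $c\in W$ and $z\in R$, then \ref{D4} gives a neighbor of $z$ outside $\{c\}\cup L_c$, and this is a fourth vertex of $N(Y)$.
\end{proof}

For an exceptional component $Y$, let $G_Y$ be the graph on $Y\cup N(Y)$ formed by the edges with an end in $Y$. Call $Y$ \textit{light} if $e(G_Y)\le7b(Y)$, and \textit{heavy} otherwise.

\begin{claim}\label{cl:heavy}
If $Y$ is heavy, then $G_Y$ is a block of $G$.
\end{claim}

\begin{proof}
If $|Y|=3$, the minimum degree forces $G_Y$ to have five vertices and nine edges. If $|Y|=5$, then $G_Y$ has at least $15$ edges and at most seven vertices. In both cases $N(Y)$ consists of two vertices $x,y$, and $G_Y$ is a maximal planar graph in which $x$ and $y$ are nonadjacent. A path from $x$ to $y$ in $G-Y$ would give a subdivision of the nonplanar graph $G_Y+xy$ in $G$. Hence there is no such path. As $G_Y$ is $2$-connected and contains every edge meeting $Y$, it is a block.
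\end{proof}

Delete all light components from $G$ to obtain $G'$. Every exceptional component has a neighbor in $S$, since no planar graph on at most five vertices has minimum degree $4$. So $G'$ has at least one vertex.

Every block $B$ of $G'$ has at most $3(v(B)-1)$ edges, and at most $3(v(B)-1)-3$ edges if $v(B)\ge3$. Moreover, $\sum_B(v(B)-1)<v(G')$. If $t$ is the number of heavy components, Claim~\ref{cl:heavy} therefore gives $e(G')<3v(G')-3t$. Each heavy $Y$ satisfies $3|Y|-3=6b(Y)$. Using Claim~\ref{cl:ordinary} and \eqref{eq:budget}, we conclude that
\begin{align*}
e(G)&<3|S|+\sum_{Y\text{ ordinary}}3|Y|+\sum_{Y\text{ heavy}}(3|Y|-3)+\sum_{Y\text{ light}}e(G_Y)\\
&\le3|S|+2\sum_Y s(Y)+7\sum_Y b(Y)\\
&\le7|S|+7\sum_Y b(Y)\le7e(H).
\end{align*}
This completes the proof of Theorem~\ref{thm:four}.\qed

\section{Proof of Theorem~\ref{thm:surface}}\label{sec:surface}

\subsection{Transferring the upper bound construction}

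Let $H$ be a plane-saturated subgraph of a planar graph $G$, and copy its drawing into a disc in $\Sigma$. The rest of $\Sigma$ merges with the unbounded face, so the pairs of vertices sharing a face do not change. Thus $H$ is $\Sigma$-saturated.

By Theorem~\ref{thm:CS}, there is a sequence of such pairs with $G\in\mathcal G_{k_1,k_2}$ in which $e(G)/e(H)$ tends to $9+k_1+6k_2$. This value is never attained, by Theorem~\ref{thm:main}, so $e(H)\to\infty$ along the sequence. Hence the coefficient of $e(H)$ cannot be lowered, even at the cost of a larger additive term.

\subsection{Adapting the lower bound proof}

A forest drawn in $\Sigma$ has one face, and each further edge adds at most one face. So a drawing of a graph $F$ with $c$ components has at most $e(F)-v(F)+c+1$ faces, and Lemma~\ref{lem:reduce} holds on $\Sigma$ with the same proof.

Let $\gamma=\max\{g-2,0\}$. By Euler's formula, a graph on $n$ vertices that embeds in $\Sigma$ has at most $3(n+\gamma)$ edges, and at most $2(n+\gamma)$ edges if it is bipartite; see~\cite{MT}. If $v(G)\le2e(H)+1$, then $e(G)\le9e(H)+3\gamma$, which suffices.

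Otherwise we apply Lemma~\ref{lem:decomp} and define $J_0,\dots,J_3$ and $G'$ as in Subsection~\ref{sub:count}. Inequality~\eqref{eq:J1} is unchanged. The arguments for \eqref{eq:J2}, \eqref{eq:J3}, and \eqref{eq:vertices} now give
\[
|J_2|\le3k_2(|S|+\gamma),\qquad|J_3|+|W|\le2|S|+2\gamma,\qquad v(G')\le3e(H)+2\gamma.
\]
Thus $e(G')\le9e(H)+9\gamma$. Since $|S|\le e(H)$, we obtain
\[
e(G)=e(G')+|J_1|+2|J_2|\le(9+k_1+6k_2)\,e(H)+(9+6k_2)\gamma.
\]
The projective plane, the torus, and the Klein bottle all have $\gamma=0$, which gives the last assertion of Theorem~\ref{thm:surface}.\qed

\medskip
The following example shows that a term linear in $g$ is necessary.

\begin{example}
Let $g\ge5$, and let $G$ be the disjoint union of $K_4$ and $K_{3,2g+2}$. By Ringel's genus formulas for complete bipartite graphs (see~\cite{MT}), $K_{3,2g+2}$ embeds in every surface of Euler genus $g$, so $G\in\mathcal G^\Sigma_{0,0}$. Draw $K_4$ in a disc. Place three disjoint copies of $K_{1,4}$ in one inner face and $2g-10$ isolated vertices in another, and extend this drawing to a $\Sigma$-saturated subgraph $H$. Every embedding maps $K_4$ onto $K_4$ and the star centers onto the three vertices of large degree, so the isolated vertices remain isolated. Hence $e(H)\le6+3\cdot12=42$, whereas $e(G)=6g+12$.
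\end{example}

\section{Conclusion}\label{sec:conc}

The infimum of the plane-saturation ratio is now known for every class $\mathcal G_{k_1,k_2}$, and for minimum degree at least $3$ or at least $4$. A planar graph has minimum degree at most $5$, so one case remains.

\begin{question}
What is the infimum of $\psr(G)$ over planar graphs of minimum degree $5$?
\end{question}

Theorem~\ref{thm:main} and the construction in~\cite{BBKZ} leave only an additive gap for maximal planar graphs.

\begin{question}
For large $n$, what is the exact minimum number of edges in a plane-saturated subgraph of a maximal planar graph on $n$ vertices?
\end{question}

Our results do not settle \cite[Question 4.3]{CS}, which asks for the least ratio when $H$ has no isolated vertices. The known bounds there are $1/6$ and $1/5$. In that setting the skeleton is blocking simply because it is spanning, so further consequences of saturation will be needed.

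\begin{thebibliography}{99}

\bibitem{BBKZ} J.~Bar\'at, Z.~L.~Bl\'azsik, B.~Keszegh, and Z.~Zheng, \emph{On the number of edges in saturated partial embeddings of maximal planar graphs}, arXiv:2502.05438 (2025).

\bibitem{CS} A.~Clifton and N.~Salia, \emph{Saturated partial embeddings of planar graphs}, arXiv:2403.02458 (2024).

\bibitem{CSim} A.~Clifton and D.~G.~Simon, \emph{Saturated partial embeddings of maximal planar graphs}, arXiv:2412.06068 (2024).

\bibitem{EHM} P.~Erd\H{o}s, A.~Hajnal, and J.~W.~Moon, \emph{A problem in graph theory}, Amer. Math. Monthly \textbf{71} (1964), 1107--1110.

\bibitem{FFS} J.~R.~Faudree, R.~J.~Faudree, and J.~R.~Schmitt, \emph{A survey of minimum saturated graphs}, Electron. J. Combin. (2011), DS19.

\bibitem{KPRT} J.~Kyn\v{c}l, J.~Pach, R.~Radoi\v{c}i\'c, and G.~T\'oth, \emph{Saturated simple and $k$-simple topological graphs}, Comput. Geom. \textbf{48} (2015), 295--310.

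\bibitem{LP} L.~Lov\'asz and M.~D.~Plummer, \emph{Matching Theory}, North-Holland, 1986.

\bibitem{MT} B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{NB} T.~Nishizeki and I.~Baybars, \emph{Lower bounds on the cardinality of the maximum matchings of planar graphs}, Discrete Math. \textbf{28} (1979), 255--267.

\bibitem{Zykov} A.~A.~Zykov, \emph{On some properties of linear complexes}, Mat. Sbornik \textbf{24(66)} (1949), 163--188.

\end{thebibliography}
\end{document}
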